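\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\mg}{\mathfrak g}
\newcommand{\mh}{\mathfrak h}
\newcommand{\mk}{\mathfrak k}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mn}{\mathfrak n}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\lambda}
\newcommand{\nb}{\bar\nabla}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lm}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{remark}[teo]{Remark}

\begin{document}

\title{Codazzi tensors with constant eigenvalues and compact Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify locally the Riemannian manifolds carrying a Codazzi tensor with constant eigenvalues, when there are three eigenvalues and when all eigenvalues are simple. We also show that left-invariant Codazzi tensors are parallel on every Lie group whose Lie algebra does not contain $\su(2)$.
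\end{abstract}

\subjclass[2020]{53B20, 53C30, 53C40}
\keywords{Codazzi tensors, isoparametric submanifolds, $\Z_2\times\Z_2$-symmetric spaces.}
\maketitle

\section{Introduction}

A Codazzi tensor on a Riemannian manifold is a field of symmetric endomorphisms $A$ satisfying $(\nabla_XA)Y=(\nabla_YA)X$. Those with constant eigenvalues, called isoparametric tensors in \cite{LQW}, include the shape operators of isoparametric submanifolds and all invariant Codazzi tensors on homogeneous spaces. They are parallel if they have at most two eigenvalues (see \cite[Appendix A]{LQW}). As far as we know, the problem of describing the non-parallel ones has remained open for every larger number of eigenvalues.

Most of what is known concerns the invariant case. D'Atri \cite{dA} expressed the Codazzi equation on a Lie group in terms of the bracket, found non-parallel solutions on $\mathrm{SU}(2)$, and obtained obstructions on nilpotent and split solvable groups. His study was continued by Aberaouze and Boucetta \cite{AB}. Marshall Reber and Terek \cite{MT} extended it to reductive homogeneous spaces, and proved that invariant Codazzi tensors are parallel if the metric is naturally reductive. Recently, Bourzik, Dani and Nabil \cite{BDN} reached the same conclusion on all solvable Lie groups.

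In this paper we solve the classification problem in its two extreme cases, that of three eigenvalues and that of simple eigenvalues. The dimension is arbitrary, and neither homogeneity nor completeness is assumed.

Our method has a point in common with the work of del Barco and Moroianu on left-invariant Killing forms \cite{dBM}. They regard the covariant derivative as a skew-symmetric derivation and project their equation onto the summands defined by an orthogonal splitting. This separates the de Rham factors and leaves a problem of linear algebra on each of them. We observe that invariance is not needed for this: on any component of a tensor which vanishes identically, the covariant derivative is again given by a skew-symmetric derivation (Lemma \ref{lm:key}). For the splitting into eigenspaces of $A$, most components of $\nabla A$ vanish, and so do most components of the curvature, by a theorem of Derdzi\'nski and Shen \cite{DS}.

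We first construct examples from compact Lie algebras (Proposition \ref{pro:model}). In the opposite direction, Theorem \ref{teo:su2} shows that a Lie algebra with a non-parallel Codazzi tensor, with any number of eigenvalues, must contain $\su(2)$. This contains the result on solvable groups quoted above.

Next, in Theorem \ref{teo:three} we prove that a manifold carrying a non-parallel Codazzi tensor with three constant eigenvalues is, locally and up to factors on which the tensor is scalar, a compact $\Z_2\times\Z_2$-symmetric space with an explicit metric. This is an intrinsic counterpart of Cartan's classification of isoparametric hypersurfaces with three principal curvatures \cite{Ca}. In place of his four families there are infinitely many.

Finally, in Theorem \ref{teo:simple} we show that if all eigenvalues are simple, then each non-flat de Rham factor is locally the maximal compact subgroup of a split real simple Lie group. The factor is an isoparametric submanifold of Euclidean space and $A$ is one of its shape operators, apart from two families of deformations, in dimensions $4$ and $6$. It follows for instance that $\mathrm{SU}(p)$ has a left-invariant metric with a left-invariant Codazzi tensor of simple spectrum exactly for $p=2,4,8$ (Corollary \ref{cor:lie}).

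We do not obtain a classification when there are at least four eigenvalues and one of them is multiple. Local homogeneity fails in that range, as the hypersurfaces of Ferus, Karcher and M\"unzner \cite{FKM} show.

\section{Riemannian geometry of Codazzi tensors with constant eigenvalues}

Let $(M,g)$ be a connected Riemannian manifold with Levi-Civita connection $\nabla$. We write $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(x,y,z,w)=g(R(x,y)z,w)$. Let $A$ be a Codazzi tensor whose distinct eigenvalues $\la_1,\ldots,\la_r$ are constant, and let $TM=V_1\oplus\ldots\oplus V_r$ be the splitting into eigenbundles. We set
\[\la_{ij}:=\la_i-\la_j,\qquad xy:=(\nabla_xA)y,\qquad C(x,y,z):=g(xy,z),\]
and denote by $g_l(x,y)$ the scalar product of the $V_l$-components of $x$ and $y$. The Codazzi equation says that $C$ is totally symmetric. By an isomorphism we mean an isometry which preserves the Codazzi tensors.

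If $Y$ and $Z$ are sections of $V_j$ and $V_k$, then
\begin{equation}\label{eq:C}
C(x,Y,Z)=\la_{jk}\,g(\nabla_xY,Z).
\end{equation}
Hence $C$ vanishes whenever two of its arguments lie in the same eigenbundle. By \eqref{eq:C} again, each $V_i$ is integrable and has totally geodesic leaves.

For $x\in TM$ we define a skew-symmetric endomorphism $\Gamma_x$ by requiring, for $y\in V_j$ and $z\in V_k$,
\[g(\Gamma_xy,z)=\frac{C(x,y,z)}{\la_{jk}}\quad\mbox{if }j\neq k,\qquad g(\Gamma_xy,z)=0\quad\mbox{if }j=k.\]
By \eqref{eq:C}, $\nb:=\nabla-\Gamma$ is a metric connection preserving every $V_i$. As in \cite{dBM}, we let a skew-symmetric endomorphism $B$ act on tensors as a derivation:
\[(B_*T)(y_1,\ldots,y_p):=-\sum_{s=1}^pT(y_1,\ldots,By_s,\ldots,y_p).\]
The restriction of $T$ to $V_{i_1}\times\ldots\times V_{i_p}$ is called its component of type $(i_1,\ldots,i_p)$.

\begin{lm}\label{lm:key}
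If a component of a tensor field $T$ vanishes on an open set, then on this set the components of the same type of $\nabla_xT$ and of $\Gamma_{x*}T$ coincide.
\end{lm}

\begin{proof}
We have $\nabla_xT=\nb_xT+\Gamma_{x*}T$, and $\nb$ preserves types.
\end{proof}

The components of $C$ with a repeated index vanish. Thus, for $u,u'\in V_i$ and arbitrary $x,y$,
\begin{equation}\label{eq:dC}
(\nabla_xC)(y,u,u')=\sum_{l\neq i}\frac{g_l(xu,yu')+g_l(xu',yu)}{\la_{li}}.
\end{equation}
Moreover, for $z\in V_k$ and $w\in V_l$, the Ricci identity for $A$ reads
\begin{equation}\label{eq:ricci}
(\nabla_xC)(y,z,w)-(\nabla_yC)(x,z,w)=\la_{kl}\,R(x,y,z,w).
\end{equation}

The next statement is known; versions of formula \eqref{eq:R} appear in \cite{dA,LQW,MT}.

\begin{pro}\label{pro:R}
The component of $R$ of type $(i,j,k,l)$ vanishes unless $\{i,j\}=\{k,l\}$. If $i\neq j$, $x,x'\in V_i$ and $y,y'\in V_j$, then
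\begin{equation}\label{eq:R}
R(x,y,y',x')=\sum_{l\neq i,j}\frac{g_l(xy,x'y')+g_l(xy',x'y)}{\la_{li}\la_{lj}}.
\end{equation}
\end{pro}

\begin{proof}
The theorem of Derdzi\'nski and Shen \cite{DS} states that the eigenspaces of any Codazzi tensor satisfy $R(V_i,V_j)V_k=0$ for $k\notin\{i,j\}$. The first assertion follows from this and the symmetries of $R$. For the second, take $z=y'$ and $w=x'$ in \eqref{eq:ricci}, compute both terms on the left by \eqref{eq:dC}, and use $1/\la_{lj}-1/\la_{li}=\la_{ji}/(\la_{li}\la_{lj})$.
\end{proof}

\begin{cor}\label{cor:scal}
If the leaves of every $V_i$ are flat, then $g$ has zero scalar curvature. If $g$ is flat, then $A$ is parallel.
\end{cor}

\begin{proof}
For $i\ne j$, let $K_{ij}$ be the sum of $R(x,y,y,x)$ as $x$ and $y$ run over orthonormal bases of $V_i$ and $V_j$. If $C_{ijl}$ denotes the component of $C$ of type $(i,j,l)$, then \eqref{eq:R} gives
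\begin{equation}\label{eq:K}
K_{ij}=2\sum_{l\neq i,j}\frac{|C_{ijl}|^2}{\la_{li}\la_{lj}}.
\end{equation}
The cyclic sums over $i,j,l$ of $1/(\la_{li}\la_{lj})$ and of $\la_{ij}^2/(\la_{li}\la_{lj})$ are $0$ and $-3$ respectively. Therefore $\sum_{i<j}K_{ij}=0$ and $\sum_{i<j}\la_{ij}^2K_{ij}=-|C|^2$. As the leaves are totally geodesic, both claims follow.
\end{proof}

The following lemma will be used to split off de Rham factors.

\begin{lm}\label{lm:dR}
Let $D\subset TM$ be an $A$-invariant and $\nb$-parallel distribution such that $C(D,D^\perp,\cdot)=0$. Then $(M,g)$ is locally a Riemannian product with factors tangent to $D$ and $D^\perp$, and $A$ is the sum of Codazzi tensors on the factors.
\end{lm}

\begin{proof}
Every $\Gamma_x$ preserves $D$, so $D$ is $\nabla$-parallel and the local de Rham theorem applies. Since $(\nabla_xA)y=(\nabla_yA)x=0$ for $x\in D$ and $y\in D^\perp$, the restriction of $A$ to each factor is constant along the other one.
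\end{proof}

\section{Invariant Codazzi tensors on Lie groups and homogeneous spaces}

In this section we construct the models which occur in the classification, and prove a non-existence result for Lie groups.

Let $G$ be a simply connected Lie group whose Lie algebra has an ad-invariant scalar product $Q$, and let $H$ be a closed connected subgroup. Consider a $Q$-orthogonal decomposition $\mg=\mh\oplus\mm_1\oplus\ldots\oplus\mm_r$ with $[\mh,\mm_i]\subset\mm_i$, together with pairwise linearly independent vectors $v_i=h_i(1,\la_i)\in\R^2$. We assume that
\begin{equation}\label{eq:adm}
Q([\mm_i,\mm_j],\mm_k)\neq0\ \Longrightarrow\ v_i\pm v_j\pm v_k=0\ \mbox{ for some choice of signs}.
\end{equation}
Notice that the right-hand side can only hold for distinct $i,j,k$. It says that $(h_i,\pm h_j,\pm h_k)$ is proportional to $(\la_{jk},\la_{ki},\la_{ij})$, so
\begin{equation}\label{eq:h}
h_i^2=c\,\la_{jk}^2,\qquad h_j^2=c\,\la_{ki}^2,\qquad h_k^2=c\,\la_{ij}^2,
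\end{equation}
where $c>0$ depends only on the set $\{i,j,k\}$.

\begin{pro}\label{pro:model}
Endow $G/H$ with the invariant metric $g=\sum_ih_i^2\,Q|_{\mm_i}$. Then the invariant tensor defined by $A|_{\mm_i}=\la_i\mathrm{Id}$ is a Codazzi tensor. It is parallel only if $Q([\mm_i,\mm_j],\mm_k)=0$ for all $i,j,k$.
\end{pro}

\begin{proof}
This is an instance of the criterion of \cite{dA,MT}, and can be checked directly. At the base point we have $\nabla_xA=[\Lambda_x,A]$, where the Nomizu operator $\Lambda$ is given by Koszul's formula:
\[2g(\Lambda_xy,z)=(h_k^2+h_j^2-h_i^2)\,Q([x,y],z),\qquad x\in\mm_i,\ y\in\mm_j,\ z\in\mm_k.\]
Thus $C(x,y,z)=\la_{jk}\,g(\Lambda_xy,z)$ vanishes if $Q([x,y],z)=0$. Otherwise \eqref{eq:h} yields
\[C(x,y,z)=c\,\la_{ij}\la_{ik}\la_{jk}\,Q([x,y],z),\]
which is non-zero and totally symmetric.
\end{proof}

\begin{ex}\label{ex:klein}
Let $\mg=\mh\oplus\mm_1\oplus\mm_2\oplus\mm_3$ be a $\Z_2\times\Z_2$-grading of a compact semisimple Lie algebra. This means that $\mh$ is a subalgebra and that
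\[[\mh,\mm_i]\subset\mm_i,\quad[\mm_i,\mm_i]\subset\mh,\quad[\mm_i,\mm_j]\subset\mm_k,\qquad\mbox{for }\{i,j,k\}=\{1,2,3\}.\]
The subgroup $H$ is the identity component of the fixed group of two commuting involutions, and $G/H$ is called a $\Z_2\times\Z_2$-symmetric space. For simple $\mg$ these spaces are classified in \cite{BG,Ko}. Let $Q$ be any invariant scalar product for which the four summands are orthogonal, and let $\la_1,\la_2,\la_3$ be distinct. Then \eqref{eq:adm} holds for $(h_1,h_2,h_3)=(\la_{23},\la_{31},\la_{12})$, so $A$ is a Codazzi tensor for
\[g=\la_{23}^2\,Q|_{\mm_1}+\la_{31}^2\,Q|_{\mm_2}+\la_{12}^2\,Q|_{\mm_3}.\]
For $\mg=\su(2)$ and $\mh=0$ we recover D'Atri's examples. Other instances are $\mg=\so(a+b+c)$ with $\mh=\so(a)\oplus\so(b)\oplus\so(c)$, and $\mg=\mathfrak e_8$ with $\mh=\so(8)\oplus\so(8)$. Letting $\Z_2\times\Z_2$ permute the factors of $F^4$, we obtain left-invariant examples on $F^3=F^4/F$ for every compact simply connected Lie group $F$.
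\end{ex}

In the next three examples, $\mh=0$ and all $\mm_i$ are lines.

\begin{ex}\label{ex:split}
Let $\mathfrak l=\mg\oplus\mathfrak p$ be a Cartan decomposition of a split real simple Lie algebra of rank at least two, and let $\mathfrak a\subset\mathfrak p$ be a maximal abelian subspace. Let $-Q$ be the restriction to $\mg$ of the Killing form of $\mathfrak l$. For each positive root $\alpha$ put $\mm_\alpha:=\mg\cap(\mathfrak l_\alpha\oplus\mathfrak l_{-\alpha})$ and $v_\alpha:=(\alpha(\xi),\alpha(\eta))$, where $\xi,\eta\in\mathfrak a$, $\xi$ is regular, and the numbers $\alpha(\eta)/\alpha(\xi)$ are distinct. Then \eqref{eq:adm} holds. The metric $g$ is induced from the principal orbit $G\cdot\xi\subset\mathfrak p$, and $A$ is the shape operator of the parallel normal field extending $-\eta$.
\end{ex}

\begin{ex}\label{ex:four}
Let $\mg=\mathfrak u(2)$, with any invariant scalar product. Let $\mm_3,\mm_4$ be orthogonal non-central lines spanning a Cartan subalgebra, and let $\mm_1,\mm_2$ be orthogonal lines spanning its orthogonal complement. Then \eqref{eq:adm} holds if
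\begin{equation}\label{eq:v4}
v_1+v_2+v_3=0,\qquad v_4=v_1-v_2.
\end{equation}
\end{ex}

\begin{ex}\label{ex:six}
Let $u_1,u_2,u_3$ be an orthonormal basis of $\su(2)$ for an invariant scalar product $Q_0$. Take $\mg=\su(2)\oplus\su(2)$ and $Q=aQ_0\oplus bQ_0$, with $a,b>0$ distinct. For $i=1,2,3$ put $\mm_i:=\R(bu_i,-au_i)$ and $\mm_{7-i}:=\R(u_i,u_i)$. Then \eqref{eq:adm} holds if
\begin{equation}\label{eq:v6}
v_1+v_2+v_3=0,\quad v_4=v_1-v_2,\quad v_5=v_1-v_3,\quad v_6=v_2-v_3.
\end{equation}
\end{ex}

All these Lie algebras contain $\su(2)$. On Lie groups this cannot be avoided.

\begin{teo}\label{teo:su2}
Let $G$ be a connected Lie group whose Lie algebra has no subalgebra isomorphic to $\su(2)$. Then, for any left-invariant metric on $G$, all left-invariant Codazzi tensors are parallel.
\end{teo}

\begin{proof}
Let $(\mg,g,A)$ be a counterexample of minimal dimension. The eigenspaces $\mm_i$ of $A$ are subalgebras. Fix $i$ and set $A_i:=A-\la_i\mathrm{Id}$. The Codazzi equation gives
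\begin{equation}\label{eq:rho}
A_i[u,x]=\nabla_u(A_ix),\qquad\mbox{for all }u\in\mm_i,\ x\in\mg.
\end{equation}
Thus $A_i$ intertwines the adjoint action of $\mm_i$ on $\mg/\mm_i$ with the map $u\mapsto\nabla_u|_{\mm_i^\perp}$, which is therefore a homomorphism $\mm_i\to\so(\mm_i^\perp)$. Its kernel is $\mn:=\{u\in\mm_i\ |\ [u,\mg]\subset\mm_i\}$.

For $u\in\mn$, the expression $g(A_i[[u,x],y],A_iz)$ is skew-symmetric in $y,z$ by \eqref{eq:rho}, and symmetric in $x,y$ by the Jacobi identity. Hence it vanishes, so $\mn$ is an ideal of $\mg$. Identify $\mg/\mn$ with the $A$-invariant subspace $\mn^\perp$. By Koszul's formula, for $x,y,z\in\mn^\perp$ the number $g(\nabla_xy,z)$ is the same in $\mg$ and in $\mg/\mn$. Moreover, $C(\mn,\cdot,\cdot)=0$ by \eqref{eq:C}. Consequently, $A$ induces a non-parallel Codazzi tensor on $\mg/\mn$. By Levi's theorem this quotient does not contain $\su(2)$, so $\mn=0$ by minimality.

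Each $\mm_i$ is thus a compact Lie algebra which does not contain $\su(2)$, hence is abelian. By Corollary \ref{cor:scal}, the scalar curvature of $g$ vanishes. A maximal compact subgroup of the universal cover of $G$ is simply connected, hence semisimple, hence trivial. This cover is therefore diffeomorphic to a Euclidean space. By a theorem of B\'erard-Bergery \cite{BB}, a left-invariant metric on such a group is flat or has negative scalar curvature. So $g$ is flat, and $A$ is parallel by Corollary \ref{cor:scal}, a contradiction.
\end{proof}

\section{Codazzi tensors with three constant eigenvalues}

In this section we return to an arbitrary manifold and assume that $r=3$. The letters $i,j,k$ denote a permutation of $1,2,3$. If $x\in V_i$ and $y\in V_j$, then $xy\in V_k$. In particular, $\Gamma_x$ vanishes on $V_i$, maps $V_j$ into $V_k$, and maps $V_k$ into $V_j$.

\begin{pro}\label{pro:par}
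The tensor $C$ is $\nb$-parallel.
\end{pro}

\begin{proof}
By the symmetry of $C$, it is enough to compute $(\nb_xC)(y,x',z)$ for $x,x'\in V_i$, $y\in V_j$ and $z\in V_k$. The remark above shows that $(\Gamma_{x*}C)(y,x',z)=0$. Using \eqref{eq:ricci} and Proposition \ref{pro:R}, we get
\[(\nb_xC)(y,x',z)=(\nabla_xC)(y,x',z)=(\nabla_yC)(z,x,x').\]
The last term vanishes by \eqref{eq:dC}, because $yx,yx'\in V_k$ and $zx,zx'\in V_j$.
\end{proof}

\begin{teo}\label{teo:three}
Let $A$ be a non-parallel Codazzi tensor with three constant eigenvalues on $(M,g)$. Then $(M,g,A)$ is locally isomorphic to a Riemannian product
\[M_1\times M_2\times M_3\times G/H,\]
where $G/H$ is as in Example \ref{ex:klein}, and $M_i$ is a Riemannian manifold, possibly a point, on which $A=\la_i\mathrm{Id}$. Conversely, $A$ is a Codazzi tensor on every such product.
\end{teo}

\begin{proof}
The converse follows from Proposition \ref{pro:model}. By Proposition \ref{pro:par}, the spaces $U_i:=\{u\in V_i\ |\ C(u,\cdot,\cdot)=0\}$ form $\nb$-parallel distributions, which give the factors $M_i$ by Lemma \ref{lm:dR}. We may thus assume that $U_1=U_2=U_3=0$. For a skew-symmetric endomorphism $B$ commuting with $A$ we then have
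\begin{equation}\label{eq:faith}
B_*C=0\ \mbox{ and }\ B|_{V_j\oplus V_k}=0\quad\Longrightarrow\quad B=0,
\end{equation}
since the hypotheses give $BV_i\subset U_i$.

The tensor $\Gamma$ is $\nb$-parallel, and so is the torsion $\bar T(x,y)=\Gamma_yx-\Gamma_xy$ of $\nb$. The curvature $\bar R$ of $\nb$ therefore satisfies
\begin{equation}\label{eq:Rbar}
\bar R(x,y)=R(x,y)-[\Gamma_x,\Gamma_y]-\Gamma_{\bar T(x,y)}.
\end{equation}
It commutes with $A$ and annihilates $C$. If $x\in V_i$ and $y\in V_j$, all diagonal blocks of the right-hand side of \eqref{eq:Rbar} vanish, whence $\bar R(x,y)=0$. If $x,y\in V_i$, then $\bar R(x,y)=-[\Gamma_x,\Gamma_y]$ on $V_j\oplus V_k$ by Proposition \ref{pro:R}, so \eqref{eq:faith} applies to $B=(\nb_w\bar R)(x,y)$ for every $w$. This proves that $\nb\bar R=0$.

Fix $p\in M$, put $\mm_i:=(V_i)_p$ and $\mm:=T_pM$, and let $\mh\subset\so(\mm)$ be the span of the endomorphisms $\bar R(x,y)$. Since $\bar T$ and $\bar R$ are parallel, Nomizu's construction \cite{No} makes $\mg:=\mh\oplus\mm$ a Lie algebra, with $\mh$ as a subalgebra and
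\[[B,x]=Bx,\qquad[x,y]=-\bar R(x,y)-\bar T(x,y),\qquad B\in\mh,\ x,y\in\mm.\]
By the above, $\mg=\mh\oplus\mm_1\oplus\mm_2\oplus\mm_3$ is a $\Z_2\times\Z_2$-grading. Let $Q$ be the scalar product on $\mm$ for which the $\mm_k$ are orthogonal and $g=\la_{ij}^2Q$ on $\mm_k$. For $x\in\mm_i$, $y\in\mm_j$ and $z\in\mm_k$ we find
\begin{equation}\label{eq:skew}
Q([x,y],z)=\frac{C(x,y,z)}{\la_{ij}^2}\left(\frac1{\la_{jk}}-\frac1{\la_{ik}}\right)=\frac{C(x,y,z)}{\la_{ij}\la_{ik}\la_{jk}},
\end{equation}
which is totally skew-symmetric.

Hence the subalgebra $\mk_i:=\mh\oplus\mm_i$ acts on $\mm_j\oplus\mm_k$ by $Q$-skew-symmetric endomorphisms. This action is faithful: $\mh$ acts by diagonal blocks, injectively by \eqref{eq:faith}, and $\mm_i$ acts by off-diagonal blocks, injectively because $U_i=0$. In particular, the Killing form of $\mk_i$ is negative semi-definite. Adding the trace form on $\mm_j\oplus\mm_k$, we see that the Killing form $\beta$ of $\mg$ is negative definite on $\mk_i$. The summands of the grading are $\beta$-orthogonal, so $\mg$ is compact and semisimple.

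We now extend $Q$ to $\mg$. Write $Q=-\beta(P\cdot,\cdot)$ on $\mm$. The endomorphism $P$ is positive definite, preserves each $\mm_i$ and commutes with $\mh$. For $x\in\mm_i$, the operator $\mathrm{ad}_x$ is skew-symmetric on $\mm_j\oplus\mm_k$ for both $Q$ and $\beta$. Therefore
\[P[x,y]=[x,Py]=[Px,y],\qquad x\in\mm_i,\ y\in\mm_j.\]
Let $\mm^\mu=\bigoplus_i\mm_i^\mu$ be the eigenspaces of $P$. For $\mu\neq\mu'$ this relation gives $[\mm_i^\mu,\mm_j^\mu]\subset\mm_k^\mu$ and $[\mm_i^\mu,\mm_j^{\mu'}]=0$. Also $[\mm_i^\mu,\mm_i^{\mu'}]=0$, since this subspace of $\mh$ is $\beta$-orthogonal to $\mh$. Consequently, $\mg$ is the sum of the pairwise commuting graded ideals $\mg^\mu:=\mm^\mu\oplus\sum_i[\mm_i^\mu,\mm_i^\mu]$. The scalar product $\bigoplus_\mu(-\mu\beta)|_{\mg^\mu}$ is invariant, extends $Q$, and makes $\mh$ orthogonal to $\mm$.

We have obtained data as in Example \ref{ex:klein}. The canonical connection of $G/H$ has parallel torsion and curvature, which at the base point equal $\bar T_p$ and $\bar R_p$. By \cite[Ch. VI, Theorem 7.4]{KN}, the identity of $\mm$ is the differential of a local affine diffeomorphism from $(M,\nb)$ to $G/H$. On both sides $g$ and $A$ are parallel for these connections, so this map is an isomorphism.
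\end{proof}

\section{Codazzi tensors with constant simple eigenvalues}

In this section we assume that $r=n:=\dim(M)$. Let $e_1,\ldots,e_n$ be a local orthonormal frame with $Ae_i=\la_ie_i$, and put $C_{ijk}:=C(e_i,e_j,e_k)$. The frame is $\nb$-parallel, so
\begin{equation}\label{eq:br}
[e_i,e_j]=\Gamma_{e_i}e_j-\Gamma_{e_j}e_i=\sum_{k\neq i,j}\frac{\la_{ij}}{\la_{ik}\la_{jk}}\,C_{ijk}\,e_k.
\end{equation}
By Proposition \ref{pro:R}, the curvature is determined by the sectional curvatures $K_{ij}$, $i\neq j$, which are given by \eqref{eq:K}.

Until the proof of Theorem \ref{teo:simple} we work on a connected open set $\mathcal U$ on which each $C_{ijk}$ vanishes either everywhere or nowhere. Such sets have dense union in $M$. A set $\{i,j,k\}$ with $C_{ijk}\neq0$ will be called a \emph{triple}, and we abbreviate $\{i,j,k\}$ to $ijk$. A family of numbers $f_i$ is \emph{affine on} a set of indices if on this set $f_i$ is an affine function of $\la_i$.

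\begin{pro}\label{pro:id}
Let $i,j,k,l$ denote distinct indices.
\begin{itemize}
\item[(a)] If $ijk$ is a triple, then $K_{\cdot l}$ is affine on it.
\item[(b)] One has $e_l(K_{ij})=0$.
\item[(c)] One has
\[e_i(C_{ijk})=\sum_{m\neq i,j,k}\left(\frac1{\la_{jm}}+\frac1{\la_{km}}-\frac2{\la_{im}}\right)C_{ijm}C_{ikm}.\]
\item[(d)] If neither $ikl$ nor $jkl$ is a triple, then, summing over $m\neq i,j,k,l$,
\[\sum_m\left(\frac1{\la_{im}}-\frac1{\la_{jm}}\right)C_{ijm}C_{klm}=\sum_m\left(\frac1{\la_{km}}-\frac1{\la_{lm}}\right)(C_{ikm}C_{jlm}-C_{jkm}C_{ilm}).\]
In particular, the number of non-zero products of two $C$'s in this equation is different from one.
\end{itemize}
\end{pro}

\begin{proof}
By Lemma \ref{lm:key} and Proposition \ref{pro:R}, for every index $p$ we have
\begin{equation}\label{eq:dR}
(\nabla_{e_p}R)(e_j,e_l,e_l,e_k)=C_{pjk}\frac{K_{jl}-K_{kl}}{\la_{jk}},\qquad(\nabla_{e_p}R)(e_i,e_j,e_l,e_k)=0.
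\end{equation}
The second Bianchi identity in $e_i,e_j,e_l$, evaluated on $(e_l,e_k)$, thus becomes
\[C_{ijk}\left(\frac{K_{jl}-K_{kl}}{\la_{jk}}-\frac{K_{il}-K_{kl}}{\la_{ik}}\right)=0,\]
which is (a). Evaluated on $(e_j,e_i)$, the same identity gives $(\nabla_{e_l}R)(e_i,e_j,e_j,e_i)=0$, the other two terms being zero by \eqref{eq:dR}. This is (b), because $(\Gamma_{e_l*}R)(e_i,e_j,e_j,e_i)=0$.

By \eqref{eq:ricci} and \eqref{eq:dC},
\[(\nabla_{e_i}C)(e_j,e_i,e_k)=(\nabla_{e_j}C)(e_k,e_i,e_i)=\sum_m\frac{2\,C_{ijm}C_{ikm}}{\la_{mi}}.\]
Subtracting $(\Gamma_{e_i*}C)(e_j,e_i,e_k)$ gives (c). Finally, if $ikl$ is not a triple, Lemma \ref{lm:key} yields
\[(\nabla_{e_j}C)(e_i,e_k,e_l)=-\sum_m\left(\frac{C_{ijm}C_{klm}}{\la_{im}}+\frac{C_{jkm}C_{ilm}}{\la_{km}}+\frac{C_{jlm}C_{ikm}}{\la_{lm}}\right).\]
The left-hand side is symmetric in $i,j$ by \eqref{eq:ricci}, whence (d).
\end{proof}

If $M$ were an isoparametric submanifold, the $K_{ij}$ would be the off-diagonal entries of the Gram matrix of its curvature normals. We try to recover the diagonal of this matrix. For a triple $T=ijk$, let $\kappa_i(T)$ be the value at $\la_i$ of the affine function which takes the values $K_{ji},K_{ki}$ at $\la_j,\la_k$. The next two lemmas are statements at a fixed point of $\mathcal U$.

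\begin{lm}\label{lm:kappa}
Let $T,T'$ be triples. If $T\cap T'=\{i\}$, then $\kappa_i(T)=\kappa_i(T')$. If $T\cap T'=\{i,j\}$, then $\kappa_i(T)=\kappa_i(T')$ is equivalent to $\kappa_j(T)=\kappa_j(T')$.
\end{lm}

\begin{proof}
For $T=ijk$, let $\rho\in\R^n$ have the entries $\la_{jk},\la_{ki},\la_{ij}$ in positions $i,j,k$, and zero elsewhere. A vector of $\R^n$ is affine on $T$ exactly when it is orthogonal to $\rho$. Let $K^0$ be the symmetric matrix $(K_{pq})$ with zero diagonal. Then $(K^0\rho)_l$ equals $-\kappa_l(T)\rho_l$ for $l\in T$, and vanishes for $l\notin T$ by Proposition \ref{pro:id}(a). If $\rho'$ corresponds to $T'$, the symmetry of $K^0$ gives
\[\sum_{l\in T\cap T'}\rho_l\,\rho_l'\,\big(\kappa_l(T)-\kappa_l(T'))=0,\]
and both assertions follow.
\end{proof}

We call two triples $ijk$ and $ijl$ \emph{discordant} if $\kappa_i(ijk)\neq\kappa_i(ijl)$, or equivalently, if $K_{\cdot i}$ is not affine on $\{j,k,l\}$. By Lemma \ref{lm:kappa}, this condition is symmetric in $i$ and $j$. Let $\ell_i\subset\R^2$ be the line spanned by $(1,\la_i)$.

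\begin{lm}\label{lm:disc}
Assume that $ijk$ and $ijl$ are discordant.
\begin{itemize}
\item[(a)] Neither $ikl$ nor $jkl$ is a triple.
\item[(b)] If $v_i\in\ell_i$ and $v_j\in\ell_j$ are such that $v_i+v_j$ spans $\ell_k$, then $v_i-v_j$ spans $\ell_l$.
\item[(c)] At most one further triple contains $i$. It is either $ikm$, discordant with $ijk$, or $ilm$, discordant with $ijl$, where $m\notin\{i,j,k,l\}$.
\end{itemize}
\end{lm}

\begin{proof}
Part (a) follows from Proposition \ref{pro:id}(a). We also note that
\begin{equation}\label{eq:nosq}
\mbox{there is no $m\neq j$ for which both $ikm$ and $ilm$ are triples.}
\end{equation}
Indeed, $K_{\cdot j}$ would be affine on each of them, and hence on their union, which contains $\{i,k,l\}$.

We apply Proposition \ref{pro:id}(c) to $C_{ikl}=0$. By \eqref{eq:nosq}, only the term $m=j$ remains, so $1/\la_{kj}+1/\la_{lj}=2/\la_{ij}$. Equivalently, $\la_{ki}/\la_{kj}=-\la_{li}/\la_{lj}$. Since $\ell_k$ is spanned by $(1,\la_i)-(\la_{ki}/\la_{kj})(1,\la_j)$, and similarly for $\ell_l$, this proves (b).

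By (b), each of $k,l$ is determined by $i,j$ and the other one. A third triple containing $i$ and $j$ would be discordant with $ijk$ or with $ijl$, so there is no such triple. Any further triple containing $i$ has a value of $\kappa_i$ different from $\kappa_i(ijk)$ or from $\kappa_i(ijl)$. By Lemma \ref{lm:kappa} and (a), it has the form $ikm$ or $ilm'$, with $m,m'\notin\{i,j,k,l\}$. Lemma \ref{lm:kappa} also gives
\[\kappa_i(ikm)=\kappa_i(ijl),\qquad\kappa_i(ilm')=\kappa_i(ijk).\]
Thus $ikm$ is discordant with $ijk$. As we have just seen, no third triple then contains $i$ and $k$, so $m$ is unique. The same holds for $ilm'$. If both triples existed, we would have $m\neq m'$ by \eqref{eq:nosq} and $\kappa_i(ikm)\neq\kappa_i(ilm')$, contrary to Lemma \ref{lm:kappa}.
\end{proof}

Divide the indices into the smallest classes such that every triple lies in one class. By Lemma \ref{lm:dR}, these classes define a local product decomposition. A class with one element gives a line on which $A$ is constant. In the next two propositions we assume that there is only one class and that $n\geq3$.

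\begin{pro}\label{pro:exc}
If there are discordant triples at some point of $\mathcal U$, then $(\mathcal U,g,A)$ is locally isomorphic to a space from Example \ref{ex:four} or Example \ref{ex:six}.
\end{pro}

\begin{proof}
We number the indices so that $123$ and $124$ are discordant. Choose non-zero $v_i\in\ell_i$, $i=1,2,3$, with $v_1+v_2+v_3=0$. By Lemma \ref{lm:disc}(b), $v_4:=v_1-v_2$ spans $\ell_4$. We first determine all the triples.

\emph{Case 1: no other triple contains $1$ or $2$.} Suppose that another triple meets $\{3,4\}$. By symmetry we can write it as $3ab$, with $a,b\notin\{1,2\}$. Consider the non-constant rational function
\[\varphi(t):=\frac{C_{123}C_{ab3}}{t-\la_3}+\frac{C_{124}C_{ab4}}{t-\la_4}.\]
Proposition \ref{pro:id}(d) for $(i,j,k,l)=(1,2,a,b)$ gives $\varphi(\la_1)=\varphi(\la_2)$. This forces $C_{ab4}\neq0$, so $4\notin\{a,b\}$. The same identity can then be applied to $(1,a,2,b)$, and gives $\varphi(\la_2)=\varphi(\la_b)$. This is impossible, as $\varphi$ has degree two. Hence $n=4$, the only triples are $123$ and $124$, and \eqref{eq:v4} holds.

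\emph{Case 2: another triple contains $1$ or $2$.} By Lemma \ref{lm:disc}(c) we can assume that it is $135$. It is discordant with $123$, so $v_5:=v_1-v_3$ spans $\ell_5$. The only triples containing $1$ are $123$, $124$ and $135$. By Lemma \ref{lm:disc}(a), neither $234$ nor $235$ is a triple, so we can apply Proposition \ref{pro:id}(d) to $(4,5,2,3)$. The products involved are
\[C_{45m}C_{23m},\qquad C_{24m}C_{35m},\qquad C_{25m}C_{34m}.\]
Exactly one of them is non-zero for $m=1$. Hence one of them is non-zero for a new index, say $m=6$. It is not the last one, by Lemma \ref{lm:disc}(c) applied to the index $2$.

If $246$ and $356$ were triples, they would be discordant with $124$ and $135$ respectively. Since $v_1=v_4+v_2=v_5+v_3$, the line $\ell_6$ would contain both $v_4-v_2=v_1-2v_2$ and $v_5-v_3=3v_1+2v_2$, which is absurd. We have thus found the triples
\begin{equation}\label{eq:list}
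123,\quad124,\quad135,\quad236,\quad456.
\end{equation}
As $236$ is discordant with $123$, the vector $v_6:=v_2-v_3$ spans $\ell_6$, so \eqref{eq:v6} holds.

By Lemma \ref{lm:disc}(c), no other triple meets $\{1,2,3\}$. Suppose that another one meets $\{4,5,6\}$. By the symmetry of \eqref{eq:list} we can write it as $4ab$, with $a,b\notin\{1,2,3\}$ and $\{a,b\}\neq\{5,6\}$. Then $C_{124}C_{ab4}$ is the only non-zero product in Proposition \ref{pro:id}(d) for $(1,2,a,b)$, a contradiction. Hence $n=6$ and the list \eqref{eq:list} is complete.

We claim that in both cases the functions $C_{ijk}$ are constant. If $ijk$ is a triple, there is no $m$ for which $ijm$ and $ikm$ are both triples, so $e_i(C_{ijk})=0$ by Proposition \ref{pro:id}(c). Every triple, except $123$ in Case 2, contains two indices which lie together in no other triple. For such a triple $ijk$, \eqref{eq:K} and Proposition \ref{pro:id}(b) give $e_l(C_{ijk})=0$ for $l\neq i,j,k$. The remaining triple is then treated in the same way using $K_{12}$, and the claim follows.

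By \eqref{eq:br}, the $e_i$ span a Lie algebra $\mg$, so locally they form a left-invariant frame on a Lie group. Write $v_i=h_i(1,\la_i)$ and set $Q(e_i,e_j):=\delta_{ij}/h_i^2$. Every triple satisfies \eqref{eq:h}, and therefore $Q([e_i,e_j],e_k)=C_{ijk}/(c\,\la_{ij}\la_{ik}\la_{jk})$. This shows that $Q$ is ad-invariant, so $\mg$ is compact.

In Case 1, $\mg$ is non-abelian of dimension four, so $\mg\simeq\mathfrak u(2)$. The elements $e_3,e_4$ commute and are not central, which gives Example \ref{ex:four}. In Case 2, \eqref{eq:list} shows that $[\mg,\mg]=\mg$, so $\mg\simeq\su(2)\oplus\su(2)$. The elements $e_4,e_5,e_6$ span a copy of $\su(2)$ which is not an ideal, and can thus be identified with the diagonal. For $i=1,2,3$, the vector $e_i$ is orthogonal to the diagonal and commutes with $e_{7-i}$. This gives Example \ref{ex:six}, the condition $a\neq b$ being equivalent to $C_{123}\neq0$.
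\end{proof}

\begin{pro}\label{pro:gen}
If there are no discordant triples at any point of $\mathcal U$, then $(\mathcal U,g,A)$ is locally isomorphic to a space from Example \ref{ex:split}.
\end{pro}

\begin{proof}
We can now define $K_{ii}:=\kappa_i(T)$, where $T$ is any triple containing $i$. The columns of the resulting symmetric matrix $K$ belong to
\[\cS:=\{f\in\R^n\ |\ f\mbox{ is affine on every triple}\}.\]
This space also contains $(1,\ldots,1)$ and $(\la_1,\ldots,\la_n)$.

The matrix $K$ is constant. By Proposition \ref{pro:id}(b), it suffices to show that $e_i(K_{ij})=0$ for $i\neq j$. If some triple $iab$ does not contain $j$, then $K_{ij}$ is a combination of $K_{aj}$ and $K_{bj}$ with constant coefficients, and both are annihilated by $e_i$. Otherwise, Proposition \ref{pro:id}(c) gives $e_i(C_{ijk})=0$ for all $k$, and we conclude by \eqref{eq:K}.

The linear forms $\nu_i(f):=f_i$ are non-zero, pairwise distinct, and span $\cS^*$. If $\sum x_i\nu_i=0$, then $Kx=0$. Hence there is a symmetric bilinear form $q$ on $\cS^*$ with $q(\nu_i,\nu_j)=K_{ij}$.

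\begin{lm}\label{lm:pos}
The form $q$ is positive definite.
\end{lm}

\begin{proof}
We first show that $K_{ii}>0$. Fix $i$, and for $j,k\neq i$ put
\[s_j:=1/\la_{ji},\qquad N_j:=s_jK_{ij},\qquad w_{jk}:=s_j^2s_k^2\,C_{ijk}^2.\]
Since $s_j-s_k=\la_{kj}s_js_k$, formula \eqref{eq:K} becomes
\begin{equation}\label{eq:N}
N_j=2\sum_{k\neq i,j}\frac{w_{jk}}{s_j-s_k}.
\end{equation}
If $ijk$ is a triple, then $N_j-N_k=K_{ii}(s_j-s_k)$ by the definition of $K_{ii}$. Multiplying \eqref{eq:N} by $s_j$ or by $N_j$, summing over $j$ and symmetrizing, we obtain
\[\sum_js_jN_j=\sum_{j,k}w_{jk}>0,\qquad\sum_jN_j^2=K_{ii}\sum_{j,k}w_{jk}.\]
Hence $K_{ii}>0$.

For $f\in\cS$ with no zero entry, set $\mu(f):=\sum_i\nu_i/f_i$. This expression is modelled on the mean curvature vector of the parallel submanifolds in isoparametric theory. By \eqref{eq:K}, the contribution of a triple $ijl$ to the off-diagonal part of $q(\mu(f),\mu(f))$ is
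\[\frac{4\,C_{ijl}^2}{f_if_jf_l}\left(\frac{f_i}{\la_{ij}\la_{il}}+\frac{f_j}{\la_{ji}\la_{jl}}+\frac{f_l}{\la_{li}\la_{lj}}\right).\]
It vanishes, because $f$ is affine on $ijl$. For a fixed norm on $\cS^*$, there is thus a constant $\varepsilon>0$, independent of $f$, such that
\[q(\mu(f),\mu(f))=\sum_i\frac{K_{ii}}{f_i^2}\geq\varepsilon\,\|\mu(f)\|^2.\]

It remains to show that $\mu$ has dense image. Choose $I$ such that $(\nu_i)_{i\in I}$ is a basis of $\cS^*$, and let $u=\sum_{i\in I}x_i\nu_i$ with all $x_i\neq0$. The set of $f\in\cS$ with no zero entry has a connected component $\Omega$ on which $x_if_i>0$ for all $i\in I$. On $\Omega$, $u(f)$ equals the norm $\sum_{i\in I}|x_i||f_i|$. The function $\sum_{i=1}^n\log|f_i|-u(f)$ therefore tends to $-\infty$ at infinity and at the boundary of $\Omega$. At a maximum point we have $\mu(f)=u$.
\end{proof}

Consider the trivial bundle with fibre $(\cS^*,q)$ and its flat connection, and define $\mathrm{II}(e_i,e_j):=\delta_{ij}\nu_i$. The shape operators of the constant sections are exactly the endomorphisms $A_f$ given by $A_fe_i=f_ie_i$, with $f\in\cS$. They commute with each other, which is the Ricci equation. For $j\neq k$ we have
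\[g((\nabla_{e_i}A_f)e_j,e_k)=C_{ijk}\,\frac{f_j-f_k}{\la_{jk}},\]
and for $j=k$ the left-hand side is zero. As $f$ is affine on triples, this expression is totally symmetric, which is the Codazzi equation. The Gauss equation follows from Proposition \ref{pro:R} and $q(\nu_i,\nu_j)=K_{ij}$. By the fundamental theorem of submanifolds, $\mathcal U$ embeds locally in a Euclidean space, with second fundamental form $\mathrm{II}$.

The image is isoparametric, that is, its normal bundle is flat and the shape operators of parallel normal fields have constant eigenvalues. By a theorem of Terng \cite{Te}, it is open in a complete isoparametric submanifold $\Sigma$. The curvature normals $\nu_i$ span the normal space and have multiplicity one. Since $\mathrm{Id}$ and $A$ are among the $A_f$, the submanifold $\Sigma$ is full, lies in a sphere, and has codimension at least two. It is irreducible: a splitting would divide the $e_i$ into two families spanning parallel distributions, whereas there is only one class of indices.

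We claim that $\Sigma$ is a principal orbit of the isotropy representation of an irreducible symmetric space, which can be taken of non-compact type. By Thorbergsson's theorem \cite{Th}, this holds for every compact, full, irreducible isoparametric submanifold of codimension at least three. In codimension two, $\Sigma$ is an isoparametric hypersurface of a sphere with $n\geq3$ simple principal curvatures, so $n\in\{3,4,6\}$ by M\"unzner's theorem \cite{Mu}. For such hypersurfaces the claim was proved by Cartan \cite{Ca}, Takagi \cite{Ta}, and Dorfmeister and Neher \cite{DN}, respectively.

All multiplicities of $\Sigma$ are one, so all restricted roots of the symmetric space have multiplicity one. Its Lie algebra of isometries is therefore split. As $A$ is the shape operator of a parallel normal field, we are in the situation of Example \ref{ex:split}.
\end{proof}

\begin{remark}
Examples \ref{ex:four} and \ref{ex:six} do contain tensors which are not shape operators of parallel normal fields on any Euclidean submanifold. For such a shape operator, the Ricci equation gives $\mathrm{II}(e_i,e_j)=\delta_{ij}\nu_i$, the Codazzi equation makes $\nu_i$ affine on triples, and the Gauss equation gives $\kappa_i(T)=|\nu_i|^2$. So there are no discordant triples. On the other hand, take $i=1$ in \eqref{eq:N}. In these examples $s_4,s_2,s_3$, followed by $s_5$ if $n=6$, form an arithmetic progression. Thus $123$ and $124$ are discordant exactly when $N_3+N_4\neq2N_2$, that is, when $3w_{23}\neq3w_{24}+w_{35}$, where $w_{35}:=0$ if $n=4$. This holds if $\mm_3$ is close to the center in Example \ref{ex:four}, and if $a/b$ is close to $1$ in Example \ref{ex:six}.
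\end{remark}

We can now state the classification.

\begin{teo}\label{teo:simple}
Let $A$ be a Codazzi tensor with $n$ distinct constant eigenvalues on a connected $n$-dimensional Riemannian manifold $(M,g)$. Then $(M,g,A)$ is locally isomorphic to a Riemannian product, each factor of which is one of the following:
\begin{itemize}
\item a line, on which $A$ is a constant;
\item a principal isotropy orbit of a split symmetric space, as in Example \ref{ex:split};
\item the group $\R\times\mathrm{SU}(2)$, as in Example \ref{ex:four};
\item the group $\mathrm{SU}(2)\times\mathrm{SU}(2)$, as in Example \ref{ex:six}.
\end{itemize}
Conversely, on every such product $A$ is a Codazzi tensor with constant eigenvalues, which are simple if no two factors have an eigenvalue in common.
\end{teo}

\begin{proof}
On each set $\mathcal U$, the first assertion follows from Lemma \ref{lm:dR} and Propositions \ref{pro:exc} and \ref{pro:gen}. In particular, the functions $C_{ijk}^2$, which are smooth and globally defined, are locally constant on a dense open set. They are therefore constant on $M$, so every point lies in one of the sets $\mathcal U$. The converse follows from Proposition \ref{pro:model}.
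\end{proof}

\begin{cor}\label{cor:lie}
A connected Lie group carries a left-invariant metric and a left-invariant Codazzi tensor with simple eigenvalues if and only if its Lie algebra is a direct sum of ideals, each isomorphic to one of
\[\R,\quad\so(p)\ \ (p\geq3),\quad\mathfrak u(p)\ \ (p\geq3),\quad\mathfrak{sp}(4),\quad\su(8),\quad\mathfrak{sp}(3)\oplus\mathfrak{sp}(1).\]
\end{cor}

\begin{proof}
The fields $e_i$ are left-invariant, and isomorphisms preserve them up to sign and order. By Theorem \ref{teo:simple}, the Lie algebra is a direct sum of copies of $\R$, $\mathfrak u(2)$, $\so(4)$, and of maximal compact subalgebras of split simple Lie algebras. For the types $A_p$, $B_p$, $C_p$, $D_p$, these subalgebras are
\[\so(p+1),\qquad\so(p)\oplus\so(p+1),\qquad\mathfrak u(p),\qquad\so(p)\oplus\so(p).\]
For $E_6$, $E_7$, $E_8$, $F_4$, $G_2$ they are $\mathfrak{sp}(4)$, $\su(8)$, $\so(16)$, $\mathfrak{sp}(3)\oplus\mathfrak{sp}(1)$, $\so(4)$. This proves necessity. Conversely, each non-abelian algebra in the statement occurs in Example \ref{ex:split}, and the spectra of different factors can be made disjoint by adding constants.
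\end{proof}

\end{document}
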